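\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\vec}[1]{\bm{\mathrm{#1}}}
\newcommand{\avr}[1]{\langle#1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Storage capacity of a cavity-assisted quantum memory with phase-matching control}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of space-time modes that a cavity Raman memory can store by steering its control field is determined. For a sample of volume $V$ in a degenerate cavity of small aperture $\alpha$, it is asymptotically $2\pi^2\alpha V/\lambda^3$ at any fixed efficiency below unity. This exceeds the upper limit for scanning in one plane by a factor $\pi/2\alpha$. A cooperativity large compared with the sample length in wavelengths suffices to reach this number, and an exponentially large one is needed to exceed it. It is also shown that for suitable control beams the three-dimensional equations separate exactly, so that no cross talk builds up as the scan is lengthened. In the paraxial limit, a single scan of such a beam stores a sequence of images at 70\% of the ultimate density with an efficiency above 99\%. The requirements on a doped crystal are discussed.
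\end{abstract}

\maketitle

\section{Introduction}

An optical quantum memory \cite{LST,HSP} is much more useful if it holds many modes at once. The rate of a multiplexed quantum repeater grows with the number of stored modes \cite{CJKK,Simon}, and so does the register of a holographic quantum computer \cite{TNM}. Experiments with cold atoms have addressed 225 memory cells \cite{Pu} and resolved 665 spin waves \cite{Parniak}. For free-space memories, the temporal capacity has been related to the optical depth \cite{Nunn}, and the spatial capacity to the optical depth and the Fresnel number \cite{VSP,GZS}. Recent limits concern the bandwidth of multiresonator memories \cite{Churilov} and the effects of disorder \cite{Yi}.

A further resource is the wave vector of the control field, which selects the spin wave that is phase matched to the signal \cite{TNM,Surmacz,KK11,CHS,ZKK}. Kalachev and Kocharovskaya \cite{KK13} showed that a control field rotating in one plane can store the temporal shape and the transverse profile of a signal in a multimode cavity. Their solution neglects the cross talk between transverse modes, which they justify under the condition
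\begin{equation}\label{old}
|\tan\theta_0|\gg\frac{\pi w_0}{L}\,\frac{T}{\delta}\sqrt{m+1}.
\end{equation}
Here $\theta_0$ is the angle between the beams, $w_0$ the waist, $m$ the mode order, $L$ the sample length, and $T/\delta$ the number of resolvable control directions in the scan. Allowing five directions per pulse, they estimated a capacity of about 100 pulses of $10^3$ transverse modes each. Vetlugin and Sokolov \cite{VS} developed addressable cavity memories with control waves nearly perpendicular to the axis. Cox \textit{et al.} \cite{Cox,Kunz} demonstrated spin-wave multiplexing with a two-axis deflector and a single cavity mode, and projected more than $10^3$ spin waves. To our knowledge, the largest number of modes that can be stored efficiently in this way has not been established.

In the present work we find this number by proving matching upper and lower bounds. It is of first order in the cavity aperture, whereas every scheme that scans in one plane, including that of \cite{KK13}, is limited to second order. We also give an explicit single-scan protocol that comes within a constant factor of the limit. For this protocol Eq.~(\ref{old}) is replaced by $|\tan\theta_0|\gg\alpha$, where $\alpha$ is the angular half-width of the signal, and diffraction is included exactly.

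The underlying geometry is that of classical volume holography. Counting gratings by their volume in wave-vector space \cite{vanHeerden,Jannson,BP} and multiplexing out of the plane of the beams \cite{LGP,CPP} are well known there. That counting rests on weak diffraction, and it does not tell how many modes can absorb and return a single photon with a probability close to one. To answer this question we also use impedance matching \cite{AS,MAG}, time reversal \cite{GALS}, and Landau's method of counting eigenvalues \cite{Landau}.

Section II sets out the model. In Sec.~III we separate the equations and analyze the single-scan protocol. The capacity is derived in Sec.~IV. Section V gives estimates for a doped crystal, and Sec.~VI summarizes the results.

\section{The model and equations of motion}

We consider motionless $\Lambda$-type atoms of uniform density in a region $V$ inside a single-ended ring cavity. The signal is weak, the fields are treated as scalars, and the excited state is eliminated in the Raman limit, as in \cite{KK13}. Both fields are assigned the wave number $k=2\pi/\lambda$.

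The transverse modes are taken to be degenerate, with a common amplitude decay rate $\kappa$, as in a self-imaging cavity \cite{Arnaud}. Their wave vectors $\vec k$ lie in the cap $\Sigma_s$ of half-angle $\alpha<\pi/2$ around the $z$ axis. The field in the sample is
\begin{equation}
(Ua)(\vec r)=\frac1{2\pi}\int_D d^2k_\perp\,a(\vec k_\perp)\,e^{i\vec k\cdot\vec r},
\end{equation}
where $D$ is the disk $k_\perp<k\sin\alpha$ and $k_z=(k^2-k_\perp^2)^{1/2}$. The amplitude $a$ belongs to the mode space $\mathcal H\subseteq L^2(D)$ of the cavity. In each plane $z=\text{const}$ we have $\int|Ua|^2dx\,dy=\|a\|^2$.

Let the control Rabi frequency be $\Omega f(\vec r,t)$, so that $f=e^{i\vec p(t)\cdot\vec r}$ for a steered plane wave. The equations for the spin coherence $S\in L^2(V)$ and the cavity field read
\begin{align}
\dot S&=-\gamma_RS+iw(t)a,\label{S}\\
\dot a&=-\kappa a+\sqrt{2\kappa}\,a_\text{in}+iw^\dag(t)S,\label{a}
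\end{align}
with $a_\text{out}=\sqrt{2\kappa}\,a-a_\text{in}$ and
\begin{equation}
[w(t)a](\vec r)=\sqrt\chi\,f^*(\vec r,t)\,(Ua)(\vec r),\qquad\vec r\in V.
\end{equation}
These are the Raman-limit equations of \cite{KK13} for degenerate modes, written in the position representation. Because they are linear and the noise inputs are in the vacuum state, we may treat $a$ and $S$ as single-photon amplitudes.

The constants are conveniently referred to a layer of length $L$ that fills the cavity cross section and contains $N$ atoms. If $g$ is the atom-field coupling, $\Delta$ the one-photon detuning, and $\gamma$ the optical decoherence rate, then
\begin{equation}\label{par}
\chi L=g^2N\frac{|\Omega|^2}{\Delta^2},\quad
\gamma_R=\frac{\chi L|f|^2}{\kappa C},\quad
C=\frac{g^2N}{\kappa\gamma}.
\end{equation}
Thus $\gamma_R$ describes scattering of the control field, and $C$ is the cooperativity. Intrinsic spin dephasing is neglected. The light shift due to a plane wave is uniform and is removed by tuning. For a beam of finite width we assume that it is canceled, e.g., by a second beam of the same profile and opposite detuning, which halves the effective $C$.

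Equations (\ref{S}) and (\ref{a}) imply the balance
\begin{equation}\label{bal}
\frac d{dt}\bigl(\|a\|^2+\|S\|^2\bigr)=\|a_\text{in}\|^2-\|a_\text{out}\|^2-2\avr{S,\gamma_RS}.
\end{equation}
Norms that include integration over time will be denoted by $\|\cdot\|_2$, and we take $\|a_\text{in}\|_2=1$. Storage during $[0,T]$ defines a contraction $W:a_\text{in}\mapsto S(T)$ and a write efficiency $\eta_w=\|Wa_\text{in}\|^2$. Light left in the cavity at the moment $T$ is lost.

For retrieval the control is replayed backward, as $f(\vec r,T-t)$. The generator of Eqs.~(\ref{S}) and (\ref{a}) is the sum of a Hermitian damping term and an anti-Hermitian coupling term. Taking the adjoint of the propagator therefore reverses the time order and the sign of the coupling, and the substitution $a\to-a$ restores that sign. As in \cite{GALS}, retrieval is then the adjoint of storage:
\begin{equation}\label{rev}
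a_\text{out}(t)=-(W^\dag Wa_\text{in})(T-t).
\end{equation}
The overlap of the output with the time-reversed input is $-\eta_w$. Hence the probability of recalling the photon in the correct space-time mode is $\eta_w^2$, and the total efficiency satisfies $\eta\geq\eta_w^2$.

\section{Storage and retrieval of images without cross talk}

Let us first set $\gamma_R=0$ and suppose that the medium covers the whole region where the two beams overlap. Both assumptions will be removed below. Eliminating $S$, we obtain
\begin{equation}\label{volt}
\dot a=-\kappa a+\sqrt{2\kappa}\,a_\text{in}-\int_0^tK(t,t')\,a(t')\,dt',
\end{equation}
where $K(t,t')=w^\dag(t)w(t')$. All cross talk is contained in this operator.

Let the angular spectrum of the control lie on a curve $\vec p(s)$ consisting of one or more arcs, each parametrized by $s=p_z$:
\begin{equation}\label{curve}
f(\vec r,t)=\int ds\,F(s,t)\,e^{i\vec p(s)\cdot\vec r}.
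\end{equation}
Then $w(t)a$ is a superposition of spin waves with wave vectors $\vec Q=\vec k-\vec p(s)$. The cross product of $\partial\vec k/\partial k_x$ and $\partial\vec k/\partial k_y$ is $\vec k/k_z$, so that
\begin{equation}\label{jac}
d^3Q=|j|\,d^2k_\perp ds,\qquad j=\frac{\vec k}{k_z}\cdot\frac{d\vec p}{ds}.
\end{equation}

Suppose that different pairs $(\vec k,\vec p)$ give different $\vec Q$. The unitary Fourier transform of $w(t)a$ at the point $\vec Q$ is then $\sqrt{2\pi\chi}\,F^*(s,t)a(\vec k_\perp)/|j|$. Applying Parseval's theorem to $\avr{w(t)a',w(t')a}$ and using Eq.~(\ref{jac}) once more, we find that $K$ is multiplication by
\begin{equation}\label{diag}
K(\vec k;t,t')=2\pi\chi\int ds\,\frac{F(s,t)F^*(s,t')}{|j(\vec k,s)|},
\end{equation}
followed by projection onto $\mathcal H$. (This change of variables is familiar from Fourier restriction theory \cite{Fefferman}.) For $\mathcal H=L^2(D)$, each plane-wave component of the signal therefore has a memory of its own. No expansion in the scanning angle or the sample length has been made.

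To see when the pairs are distinct, take an arc in the $(x,z)$ plane with $|dp_x/dp_z|\leq\cot\theta_0$, where $\alpha<\theta_0\leq\pi/2$. If two pairs give the same $\vec Q$, then $\vec d=\vec k-\vec k'=\vec p-\vec p'$ lies in that plane. As a chord of the arc it obeys $|d_x|\leq|d_z|\cot\theta_0$. Since it is orthogonal to $\vec k+\vec k'$, it also obeys $|d_z|\leq|d_x|\tan\alpha$. Hence $\vec d=0$. On such an arc
\begin{equation}\label{xi}
\left|\frac1j-1\right|\leq\xi,\qquad\xi=\frac{\tan\alpha\cot\theta_0}{1-\tan\alpha\cot\theta_0}.
\end{equation}

Uniform scanning corresponds to $F(s,t)=F(s-s_1-vt)$ with constant $s_1$ and $v>0$. On the cavity axis the beam then has the fixed profile $f_0(z)=\int F(s)e^{isz}ds$, and only its direction changes. If $j$ is replaced by 1, the kernel (\ref{diag}) becomes
\begin{equation}\label{K0}
K_0(t-t')=\chi\int dz\,|f_0(z)|^2e^{ivz(t-t')}.
\end{equation}
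We call this the reference problem. It is stationary, and its reflection coefficient is
\begin{equation}\label{rho}
\rho(\omega)=\frac{\kappa+i\omega-\Gamma(\omega)}{\kappa-i\omega+\Gamma(\omega)},
\end{equation}
where $\Gamma(\omega)=\int_0^\infty K_0(t)e^{i\omega t}dt$.

For a flat profile, $f_0=1$ at $|z|<L/2$, neighboring directions are resolved after the time $\delta=2\pi/vL$. We impose impedance matching, $\kappa=\pi\chi/v=\chi L\delta/2$, and put $u=\omega\delta/\pi$. For $|u|<1$ we then have $\Gamma=\kappa[1+(2i/\pi)\artanh u]$, and
\begin{equation}\label{y}
|\rho|^2=\frac{y^2}{1+y^2},\qquad y=\frac1\pi\Bigl(\artanh u-\frac{\pi^2u}{2\kappa\delta}\Bigr).
\end{equation}
The linear term cancels at $\kappa\delta=\pi^2/2$. This is spectral matching \cite{MAG}, and it accounts for the optimum $\kappa\delta\approx5$ found numerically in \cite{KK13}.

A wider band is obtained with $\pi^2/2\kappa\delta=1.44$. On $0\leq u\leq0.9$ the function $\pi y$ then ranges from $-0.174$, at $u=0.553$, to $0.176$, at $u=0.9$. Consequently,
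\begin{equation}\label{band}
|\rho|^2<0.0032\quad\text{for}\quad|u|\leq0.9.
\end{equation}
Signals in this band use about 1.1 resolvable directions per temporal mode.

These formulas apply directly to the setting of \cite{KK13}, where a plane wave is scanned along a straight line in wave-vector space, perpendicular to its mean direction. Let the sample be the slab $|z-x\cot\theta_0|<L/2$, whose faces are parallel to that direction. The product of $f$ and the indicator function of the slab has the form (\ref{curve}) with $d\vec p/ds=(-\cot\theta_0,0,1)$. Therefore
\begin{equation}\label{slab}
K=\frac{K_0(t-t')}{1-(k_x/k_z)\cot\theta_0}
\end{equation}
exactly. With the crystal cut in this way, the only angular condition left is $\xi\ll1$, which contains neither the beam width nor $T/\delta$.

A much larger capacity results from using many arcs. We divide the part $\theta_0\leq\theta\leq\pi-\theta_0$ of the sphere $|\vec p|=k$ into zones, separated in $p_z$ by gaps $k(1-\cos\alpha)$. In a zone where $\sin\theta\geq\sigma$ we draw
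\begin{equation}\label{spokes}
J=\left\lfloor\frac{\pi}{\arcsin(\sigma^{-1}\sin\alpha)}\right\rfloor
\end{equation}
equally spaced meridian arcs. Two points on different arcs of one zone satisfy
\[
|\vec p_\perp-\vec p'_\perp|\geq2k\sigma\sin(\pi/J)\geq2k\sin\alpha>|\vec k_\perp-\vec k'_\perp|.
\]
Two points in different zones satisfy $|p_z-p'_z|>|k_z-k'_z|$. Each single arc is covered by the chord argument after a rotation about the $z$ axis. Thus Eq.~(\ref{diag}) holds for the whole set of arcs, and the kernel connecting different arcs vanishes identically.

The protocol consists in scanning each arc once at the speed $v=\pi\chi/\kappa$. The function $F$ has bounded support, which stays inside the arc. The signal is absent during a guard time $T_g$ at the end of each arc. Between arcs the control is off and the cavity is allowed to empty. The total scanning time is denoted by $n\delta$.

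We now bound the error for an arbitrary input, including superpositions over different arcs. In the reference problem the photon is either reflected or left in the cavity at the end of an arc. By causality the probability of reflection is at most $\int|\rho|^2P\,d\omega$, where $P(\omega)$ is the sum of the power spectra of the input on the separate arcs, with $\int P\,d\omega=1$. Let $h(t)$ be the cavity amplitude that follows a unit initial excitation in the reference problem. The Schwarz inequality bounds the probability of the second event by $2\kappa\int_{T_g}^\infty|h|^2dt$. The unstored probability is therefore at most
\begin{equation}\label{e0}
\varepsilon_0^2=\int|\rho(\omega)|^2P(\omega)\,d\omega+2\kappa\int_{T_g}^\infty|h|^2dt.
\end{equation}
The last term tends to zero as $T_g$ grows, since $2\kappa\int_0^\infty|h|^2dt\leq1$ by Eq.~(\ref{bal}).

Let $\hat K$ and $\hat K_0$ be the causal integral operators in Eq.~(\ref{volt}) for the actual and the reference problem. By Eqs.~(\ref{diag}) and (\ref{xi}), their kernels differ in norm by at most $2\pi\chi\xi\int|F(s-vt)F(s-vt')|\,ds$. This is an even function of $t-t'$. Its integral over $t-t'>0$ equals $\kappa\xi\|F\|_1^2$, where $\|F\|_1=\int|F|\,ds$.

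If the crystal is finite, the contribution of the region outside it must be subtracted from the kernel. Let $\varepsilon_V$ be such that $\int_{\vec r\notin V}|f\,Ua|^2d^3r\leq\varepsilon_VL\|a\|^2$ for all $t$ and all $a\in\mathcal H$. The subtracted kernel has norm at most $\chi L\varepsilon_V$ and acts during the time $n\delta$. The Schur test then gives
\begin{equation}
\|\hat K-\hat K_0\|\leq\kappa\zeta,\qquad\zeta=\xi\|F\|_1^2+2n\varepsilon_V.
\end{equation}

The difference $e=a-a_0$ of the two solutions obeys
\[
\dot e+\kappa e+\hat Ke=-(\hat K-\hat K_0)a_0.
\]
We take the scalar product with $e$ and integrate over time, using $\text{Re}\avr{e,\hat Ke}=\frac12\|\int we\,dt\|^2\geq0$. Define $X^2$ as $2\kappa\|e\|_2^2$ plus the sum of $\|e\|^2$ at the ends of the arcs. Then
\[
X^2\leq2\kappa\zeta\|e\|_2\|a_0\|_2\leq\zeta X(1+\varepsilon_0),
\]
because $\sqrt{2\kappa}\,a_0$ is the sum of the input and the reference output. By the triangle inequality the unstored amplitude is at most $\varepsilon_0+X$, which does not exceed
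\begin{equation}\label{eps}
\varepsilon=\varepsilon_0+(1+\varepsilon_0)\bigl(\xi\|F\|_1^2+2n\varepsilon_V\bigr).
\end{equation}

Finally, we restore the scattering. Since the evolution is contractive and $\|S\|\leq1$, Duhamel's formula shows that it changes $S(T)$ by at most $\int\max_{\vec r}\gamma_R\,dt\leq2nf_\text{max}^2/C$, where $f_\text{max}=\max|f|$. For $\varepsilon<1$ we arrive at
\begin{equation}\label{main1}
\sqrt{\eta_w}\geq\sqrt{1-\varepsilon^2}-\frac{2nf_\text{max}^2}{C}.
\end{equation}
This holds for every input state and every mode space $\mathcal H$. The number of transverse modes does not appear in it. The length of the scan enters only through scattering and through the tails of the beam overlap outside the crystal. The control need not be matched to the shape of the signal or to its timing within an arc.

It remains to count the stored images. For $f_0$ we take the flat profile with its spectrum multiplied by $\psi(s/s_0)$, where $\psi$ is smooth, $|\psi|\leq\psi(0)=1$, and $\psi$ vanishes outside $[-1,1]$. Then $\|F\|_1\leq(2/\pi)[1+\ln(s_0L/2)]$ for $s_0L\geq2$. As $s_0L$ grows, $|f_0|^2$ tends to the flat profile in $L^1$, and uniformly together with its derivative on closed intervals inside $|z|<L/2$. Hence $|\rho|^2$ tends to Eq.~(\ref{y}) uniformly on any band $|u|\leq b<1$.

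An arc of extent $\Delta p_z$ contains $L\Delta p_z/2\pi$ intervals $\delta$. For a long arc, the signals with an arbitrarily small fixed fraction of their energy outside $|u|\leq b$ include a space whose dimension is asymptotically $b$ times this number \cite{Landau}. We let $\alpha\to0$ and $L/\lambda\to\infty$, with $n/C$ and $n\varepsilon_V$ negligible. Afterwards we refine the zones, increase $s_0L$ and $T_g/\delta$, and decrease $\theta_0$. With $J\simeq\pi\sin\theta/\alpha$, the number of images becomes
\begin{equation}\label{M}
M\simeq b\,\frac{\pi L}{\alpha\lambda}\int_0^\pi\sin^2\theta\,d\theta=b\,\frac{\pi^2L}{2\alpha\lambda}.
\end{equation}
For $b=0.9$, Eqs.~(\ref{rev}), (\ref{band}), and (\ref{main1}) give a limiting total efficiency above $0.993$ for every state of these $M$ images.

\section{The ultimate storage capacity}

We now return to a plane-wave control and allow it any time dependence, $f=\phi(t)e^{i\vec p(t)\cdot\vec r}$, with $\vec p(t)$ in a set $\Sigma_c$ of accessible wave vectors. This set is the whole sphere or an open part of it bounded by finitely many circular arcs. The sample is a bounded region of volume $V$ with a piecewise smooth boundary, $L$ is its extent along $z$, and $\mathcal H=L^2(D)$. Scattering is fully included.

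We define the capacity $\mathcal N(\eta)$ as the largest dimension of a space of input signals that one protocol stores and recalls with a total efficiency of at least $\eta$ for every state. The wave vectors that can be phase matched form the set
\begin{equation}
\mathcal Q=\{\vec k-\vec p:\ \vec k\in\Sigma_s,\ \vec p\in\Sigma_c\}.
\end{equation}
It is semialgebraic, so its boundary has zero volume. We keep the sample and the sets of directions fixed and let $k\to\infty$. We shall prove that, for every fixed $0<\eta<1$,
\begin{equation}\label{main2}
\mathcal N(\eta)=[1+o(1)]\,\mathcal N_0,\qquad\mathcal N_0=\frac{V|\mathcal Q|}{(2\pi)^3},
\end{equation}
provided that
\begin{equation}\label{range}
\frac C{kL}\to\infty,\qquad\frac{\ln C}{kL}\to0.
\end{equation}
Below, $u_{\vec p}$ is the operator that maps $a$ to $e^{-i\vec p\cdot\vec r}Ua$ restricted to the sample. It satisfies $\|u_{\vec p}\|^2\leq L$.

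We begin with the upper bound. A finite sample couples weakly to spin waves outside $\mathcal Q$, and we must show that even an arbitrarily long protocol cannot make use of them. Fix a small $\nu>0$ and cover the sample by nonoverlapping cubes of side $l$ and total volume at most $(1+\nu)V$.

Let $\varphi$ be the indicator function of an interval of length $(1+\nu)l$, convolved $m$ times with the uniform probability density on an interval of length $\nu l/m$. This standard cutoff \cite{Hormander} equals 1 on an interval of length $l$ and vanishes outside one of length $l'=(1+2\nu)l$. With $m=\lfloor\nu^2kl/2e\rfloor$ its Fourier transform obeys
\begin{equation}\label{cut}
|\tilde\varphi(q)|\leq l'\left(\frac{2m}{\nu l|q|}\right)^m\leq l'e^{-m}\left(\frac{\nu k}{|q|}\right)^m.
\end{equation}

For each cube and each $\vec Q\in\mathcal Q$, we expand $\varphi(x)\varphi(y)\varphi(z)e^{i\vec Q\cdot\vec r}$ in a Fourier series on the concentric cube of side $l'$. We retain the harmonics $\vec q$ whose distance from $\mathcal Q$ in the maximum norm is at most $\nu k$. An omitted harmonic has $|q_i-Q_i|>\nu k$ for some coordinate $i$. Using Eq.~(\ref{cut}) for that coordinate and Parseval's theorem for the other two, we find that the omitted part has a squared norm of order $l^3(1+kl)e^{-2m}$ at most, uniformly in $\vec Q$.

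Let $\mathcal R\subset L^2(V)$ be the span of the retained harmonics, each restricted to its own cube. For large $k$, counting lattice points gives
\begin{equation}\label{dim}
\dim\mathcal R\leq(1+\nu)(1+2\nu)^3\,\frac{V|\mathcal Q_\nu|}{(2\pi)^3},
\end{equation}
where $\mathcal Q_\nu$ is the $2\nu k$ neighborhood of $\mathcal Q$. Let $\Pi$ be the projector onto the orthogonal complement of $\mathcal R$. The function $u_{\vec p}a$ is a superposition of waves $e^{i\vec Q\cdot\vec r}$ with $\vec Q\in\mathcal Q$, and $\int|a|\,d^2k_\perp\leq\sqrt\pi\,k\|a\|$. Therefore, for large $k$,
\begin{equation}\label{width}
\|\Pi u_{\vec p}\|^2\leq Le^{-c_\nu kL}\quad\text{for all }\vec p\in\Sigma_c,
\end{equation}
with $c_\nu>0$ independent of $k$.

For a plane wave $\gamma_R$ is uniform in space, and Eq.~(\ref{S}) gives
\[
S(T)=i\sqrt\chi\int_0^Te^{-\int_t^T\gamma_Rdt'}\phi^*(t)\,u_{\vec p(t)}a(t)\,dt.
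\]
Equation (\ref{bal}) implies $\|a_\text{out}\|_2\leq1$, so that $\|a\|_2^2\leq2/\kappa$. By Eq.~(\ref{par}),
\[
\int_0^T\chi|\phi|^2e^{-2\int_t^T\gamma_Rdt'}dt\leq\frac{\kappa C}{2L}.
\]
Combining these estimates with Eq.~(\ref{width}) through the Schwarz inequality, we obtain
\begin{equation}\label{leak}
\|\Pi S(T)\|^2\leq Ce^{-c_\nu kL},
\end{equation}
whatever the duration, strength, and trajectory of the control.

Any signal space of dimension greater than $\dim\mathcal R$ contains a normalized state for which $S(T)$ is orthogonal to $\mathcal R$. By Eqs.~(\ref{range}) and (\ref{leak}) its write efficiency tends to zero, and no retrieval can increase it. Hence $\mathcal N(\eta)\leq\dim\mathcal R$ for large $k$. Letting $\nu\to0$ in Eq.~(\ref{dim}) proves the upper bound. This part of the argument also applies when $\Sigma_c$ is a circle or $\mathcal H$ is smaller than $L^2(D)$.

The bound extends to the beams of Sec.~III. Writing $S(T)=\int(iwa-\gamma_RS)\,dt$, we find in the same way
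\[
\|\Pi S(T)\|\leq2\sqrt n\,\|F\|_1e^{-c_\nu kL/2}+2nf_\text{max}^2/C,
\]
which is small whenever the scattering term in Eq.~(\ref{main1}) is small.

We turn to the lower bound, for which a constant amplitude $\phi=1$ suffices. By Eq.~(\ref{rev}), the probability of retrieving a spin wave $S_0$ is $\avr{S_0,WW^\dag S_0}$. In terms of $\tau=\gamma_Rt$ and $\varkappa=\kappa/\gamma_R$, retrieval is described by
\begin{equation}\label{slow}
\frac{dS}{d\tau}=-S-\frac CL\,u_{\vec p(\tau)}\int_0^\tau\varkappa e^{-\varkappa(\tau-\tau')}u^\dag_{\vec p(\tau')}S(\tau')\,d\tau'.
\end{equation}
For $\|S_0\|=1$ we have $\|S\|\leq1$, $\|dS/d\tau\|\leq1+C$, and $\|a\|^2\leq C/\varkappa$.

Keep $k$ and $C$ fixed for the moment, and let $\vec p(\tau)$ be piecewise constant on $[0,\tau_0]$. The integral in Eq.~(\ref{slow}) differs from $u^\dag_{\vec p(\tau)}S(\tau)$ by a function whose norm, integrated over $[0,\tau_0]$, is $O(1/\varkappa)$. When the control is made weak, $\varkappa\to\infty$. By Duhamel's formula the solution then converges, uniformly in $\tau$ and $S_0$, to that of
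\begin{equation}
\frac{dS}{d\tau}=-[1+B_{\vec p(\tau)}]S,\qquad B_{\vec p}=\frac CL\,u_{\vec p}u_{\vec p}^\dag.
\end{equation}

Let $B$ be the average of $B_{\vec p}$ over $\Sigma_c$. Since $B_{\vec p}$ is norm continuous, $B$ can be approximated in norm by an average over finitely many directions. Let the control visit these directions cyclically, with a period that is short in $\tau$. By the Lie product formula the propagator is then arbitrarily close to $e^{-(1+B)\tau}$ on $[0,\tau_0]$.

According to Eq.~(\ref{bal}), the retrieved probability is $1-\|S(\tau_0)\|^2-\|a(\tau_0)\|^2-2\int_0^{\tau_0}\|S\|^2d\tau$. We choose first a large $\tau_0$, then the directions, then the period, and last the control power. In this way $WW^\dag$ can be brought arbitrarily close in norm to
\begin{equation}\label{gram}
1-2\int_0^\infty e^{-2(1+B)\tau}d\tau=\frac B{1+B}.
\end{equation}

We must now count the large eigenvalues of $B$. In terms of the unitary Fourier transform $\tilde S$,
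\begin{equation}\label{form}
\avr{S,BS}=\frac{2\pi C}L\int_{\Sigma_c}d\mu(\vec p)\int_Dd^2k_\perp\,|\tilde S(\vec k-\vec p)|^2,
\end{equation}
where $\mu$ is the uniform probability measure. The map $(\vec k,\vec p)\mapsto\vec k-\vec p$ has rank three unless $\vec p=\pm\vec k$, i.e., unless $Q=0$ or $Q=2k$. Near every other point of $\mathcal Q$, the image of the measure in Eq.~(\ref{form}) has a density bounded away from zero.

We can therefore choose a compact set $\mathcal Q'\subset\mathcal Q$ that scales with $k$, has $|\mathcal Q'|\geq(1-\nu)|\mathcal Q|$, and carries a density of at least $c'_\nu/k$ with $c'_\nu>0$. The factor $1/k$ follows from scaling. Thus
\begin{equation}\label{BG}
B\geq2\pi c'_\nu\,\frac C{kL}\,G,
\end{equation}
where $G$ filters a function to the band $\mathcal Q'$ and restricts the result to the sample.

The eigenvalues of $G$ lie in $[0,1]$ and can be counted by the trace method \cite{Landau}. The kernel of $G$ is $G(\vec r-\vec r')$, with $G(\vec r)=(2\pi)^{-3}\int_{\mathcal Q'}e^{i\vec Q\cdot\vec r}d^3Q$, so that
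\[
\text{tr}\,G=\frac{V|\mathcal Q'|}{(2\pi)^3},\qquad
\text{tr}\,G^2=\int d^3r\,|G(\vec r)|^2V(\vec r).
\]
Here $V(\vec r)$ is the volume shared by the sample and its translate by $\vec r$. After rescaling $\vec r$ by $k$, dominated convergence and Parseval's theorem give $\text{tr}\,G^2/\text{tr}\,G\to1$. The function $2x^2-x$ is nonpositive on $[0,1/2]$ and at most 1 on $[1/2,1]$. Hence at least $2\,\text{tr}\,G^2-\text{tr}\,G=[1-o(1)]\,\text{tr}\,G$ eigenvalues exceed $1/2$.

By Eq.~(\ref{BG}) and the minimax principle, at least as many eigenvalues of $B$ exceed $\pi c'_\nu C/kL$, which tends to infinity. For large $k$, Eq.~(\ref{gram}) then provides a protocol in which $W^\dag W\geq\sqrt\eta$ on a spectral subspace of dimension at least $[1-\nu-o(1)]\mathcal N_0$. By Eq.~(\ref{rev}) every state in this subspace is recalled with a total efficiency of at least $\eta$. Since $\nu$ is arbitrary, Eq.~(\ref{main2}) is proved.

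Finally, let us evaluate $\mathcal N_0$ when all control directions are available. A vector of length $Q=2k\cos\beta$ belongs to $\mathcal Q$ if and only if it makes the angle $\beta$ with some $\vec k\in\Sigma_s$. For $\beta>\alpha$ the allowed directions fill the solid angle $4\pi\sin\beta\sin\alpha$. Using the same expression for $\beta<\alpha$ causes an error $O(\alpha^4k^3)$. To this accuracy
\[
|\mathcal Q|=32\pi k^3\sin\alpha\int_0^{\pi/2}\!\cos^2\!\beta\,\sin^2\!\beta\,d\beta=2\pi^2k^3\sin\alpha,
\]
and
\begin{equation}\label{N0}
\mathcal N_0=2\pi^2\,\frac V{\lambda^3}\,[\sin\alpha+O(\alpha^4)].
\end{equation}

If the control stays in one plane, $\vec p$ lies on a great circle and $\oint|\vec k\cdot d\vec p|\leq4k^2$. Equation (\ref{jac}) then gives $|\mathcal Q|\leq4k^2\int_Dd^2k_\perp/k_z$, or
\begin{equation}\label{plane}
\mathcal N_0^\text{plane}\leq8\pi(1-\cos\alpha)\frac V{\lambda^3}\simeq4\pi\alpha^2\frac V{\lambda^3}.
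\end{equation}
Even a scan through $360^\circ$ thus falls short of Eq.~(\ref{N0}) by a factor of at least $\pi/2\alpha$ at small $\alpha$.

The protocol that attains Eq.~(\ref{N0}) needs many scans and accepts specially shaped signals. The single scan of Sec.~III accepts ordinary band-limited images. A cross section $A$ supports $N_\perp\simeq\pi\alpha^2A/\lambda^2$ transverse modes, and Eq.~(\ref{M}) gives
\begin{equation}\label{frac}
N_\perp M\simeq\frac{\pi b}4\times2\pi^2\alpha\,\frac{AL}{\lambda^3}.
\end{equation}
For $b=0.9$ this is about 70\% of the capacity of the volume $AL$. The comparison leaves out the margins that the crystal needs around this volume to make $\varepsilon_V$ small. For a beam of width $d$, the geometrical margins are of relative size $\alpha L/d$ and $(d/L)\cot\theta_0$.

\section{Implementation in a doped crystal}

As an example we take the Er$^{3+}$:YLiF$_4$ parameters of \cite{KK13}: $\lambda=1.53~\mu$m, $L=2.5$~mm, $g^2N=5\times10^{19}~\text{s}^{-2}$, and $\kappa=10^8~\text{s}^{-1}$. All angles refer to the interior of the crystal. We keep the vacuum wavelength, which underestimates the number of modes.

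For $\alpha=0.02$, a cross section of 2~mm$^2$ supports $N_\perp\approx10^3$ modes. A single zone $60^\circ\leq\theta\leq120^\circ$ has $\xi=0.012$ and, by Eq.~(\ref{spokes}), holds 136 arcs. Each arc contains $L/\lambda\approx1600$ resolvable directions, so that $n\approx2.2\times10^5$. Before guard intervals are subtracted, this corresponds to $2\times10^5$ images, compared with about 100 in \cite{KK13}. Of this gain, a factor of 4.5 comes from the denser packing in time, a factor of 4 from the wider range of $\theta$, and a factor of 136 from the additional arcs. The crystal must be longer than $L$ by about 1~mm plus the edges of the beam.

The requirements are demanding. To keep $2n/C$ below 1\% we need $C\gtrsim5\times10^7$, i.e., $\gamma\lesssim10^4~\text{s}^{-1}$, or half of that with a compensating beam. The scattering at the Raman detuning must therefore be set by a narrow homogeneous line rather than by the wings of the inhomogeneous one. Otherwise scattering limits the number of images before geometry does.

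With $\kappa\delta=3.4$ the full scan takes about 8~ms, and the spin coherence must last much longer. The deflector must resolve about 1600 directions along an arc and be switched between azimuths, so the crystal needs optical access from all sides. The dependence of the Raman coupling on the control polarization must be compensated by the intensity. Since different arcs do not interact, the scheme can be built up one arc at a time, with the requirements on $C$ and on the spin coherence growing in proportion.

\section{Conclusion}

We have determined the asymptotic capacity of a cavity Raman memory with a steered control field. It equals the sample volume times the volume of phase-matchable wave vectors, divided by $(2\pi)^3$. To leading order it depends neither on the required efficiency nor, in the range (\ref{range}), on the cooperativity. Steering about two axes raises it from order $\alpha^2V/\lambda^3$ to $2\pi^2\alpha V/\lambda^3$. For beams whose spectrum lies on suitably spaced meridian arcs, the memory equations separate exactly, and a single scan stores images at about 70\% of this density with the error bound (\ref{main1}). Whether a single scan of fixed intensity can reach the full capacity remains open.

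\end{document}
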